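\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{spectrumthm}{Spectrum Theorem~\ref{thm:spectrum}}
\newtheorem*{multthm}{Multiplicity Theorem~\ref{thm:mult}}
\newtheorem*{purethm}{Purity Theorem~\ref{thm:pure}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}

\title{Spectra of Normal Subgroups of Big Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

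\begin{document}

\begin{abstract}
Let $K$ be a Cantor set in a connected orientable surface $S$. The spectrum of a
pure normal subgroup of $\Mod(S,K)$ is the sequence of its images in the groups
$\PMod(S,n)$. Calegari and Chen determined the possibilities for a single term
of this sequence. We extend their results in three ways.

(Spectrum:) a sequence is a spectrum if and only if it is closed under deleting
and doubling marked points. Two pure normal subgroups have the same spectrum if
and only if their inflations have the same closure.

(Multiplicity:) if $S$ has finite type, a spectrum is either shared by
$2^{2^{\aleph_0}}$ normal subgroups or realized only by discrete ones, according
to an explicit criterion. On the sphere, the first case holds for every
nontrivial spectrum.

(Purity:) the Purity Theorem holds without the assumption of finite type.

We also show that algebraically inert subgroups need not be inert, and that
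closed normal subgroups need not be determined by their spectra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A loop of dynamical systems on a surface $S$, each with an invariant Cantor set,
can braid that Cantor set with itself. The monodromy lies in $\Mod(S,K)$, the
mapping class group of $S$ relative to a Cantor set $K$. With such examples in
mind, Calegari and Chen \cite{CC} began a classification of the normal subgroups
of this group. Their Purity Theorem reduces the problem, for $S$ of finite type,
to normal subgroups of $\Mod(S)$ and to \emph{pure} normal subgroups, those
contained in the pointwise stabilizer $\PMod(S,K)$ of $K$.

A pure normal subgroup $N$ can be observed on $n$ points of $K$ at a time. This
gives subgroups $N_n\subset\PMod(S,n)$, and the sequence $\{N_n\}_{n\ge1}$ is the
\emph{spectrum} of $N$. The Inertia Theorem of \cite{CC} identifies the groups
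that occur as one term of a spectrum; they are called \emph{inert}. It leaves
open which sequences occur, and how much of $N$ the sequence remembers. These
two problems are the subject of this paper.

\subsection{Statement of results}

By a \emph{family} we mean a sequence of subgroups $N_n\subset\PMod(S,n)$, each
normal in $\Mod(S,n)$. It is \emph{closed under deletion} if forgetting a point
takes $N_{n+1}$ into $N_n$. It is \emph{closed under doubling} if, for each
element of $N_n$ and each marked point, one can replace that point by two points
travelling together, with some amount of twisting, so as to obtain an element of
$N_{n+1}$.

Two operations that preserve the spectrum are introduced in \cite{CC}. One is
closure. The other is \emph{inflation} $N\mapsto N^+$, in which one restricts to
a proper Cantor subset $K'\subset K$ and identifies $(S,K')$ with $(S,K)$. We
always take $K'$ to be clopen. The topology on $\Mod(S,K)$ is the usual one when
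$S$ has finite type, and is given by Definition~\ref{def:cover} in general.

The main assertions of our first theorem are these.

\begin{spectrumthm}
Let $S$ be any connected orientable surface. A family is the spectrum of a pure
normal subgroup of $\Mod(S,K)$ if and only if it is closed under deletion and
doubling. Every pure normal subgroup $N$ is contained in $N^+$, and
$\overline{N^+}$ is the largest normal subgroup with the same spectrum as $N$.
The classes supported away from $K$ are dense in $\overline{N^+}$.
\end{spectrumthm}

Thus spectra classify the closed pure normal subgroups with $N^+=N$. The full
statement includes a uniform version of the harder half of the Inertia Theorem:
one choice of framing works for insertions of every size at once.

Calegari and Chen call a family \emph{algebraically inert} if the forgetful maps
take $N_{n+1}$ onto $N_n$. They ask whether such a family is always a spectrum,
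or at least has inert terms. Both answers are negative on every surface
(Theorem~\ref{thm:alg}). They also suggest that $N\subset N^+$ may fail. By the
Spectrum Theorem it never fails for clopen $K'$. It can fail for nowhere dense
$K'$ (Example~\ref{ex:nowhere}), so the choice of $K'$, which is left free in
\cite{CC}, does matter.

\medskip

The last problem raised in \cite{CC} is whether infinitely or uncountably many
normal subgroups can share a spectrum. Call a spectrum \emph{local} if one of
its terms contains a nontrivial class supported in a disk that misses at least
two of the marked points. Write $\cc=2^{\aleph_0}$.

\begin{multthm}
Let $S$ have finite type.
\begin{enumerate}
\item A local spectrum is shared by exactly $2^{\cc}$ normal subgroups.
\item Any other spectrum is shared by at most $\cc$ normal subgroups, all
countable and discrete.
\item If $S$ is the sphere, every nontrivial spectrum is local.
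\item If $S$ has a puncture, some spectrum is shared by exactly $\cc$ normal
subgroups, all closed.
\end{enumerate}
\end{multthm}

One might hope that spectra classify \emph{all} closed pure normal subgroups.
Part (4) disproves this, already for the plane. The construction uses the
puncture, and we do not settle the same question for closed $S$.

Finally, we remove the finiteness hypothesis from the reduction to pure subgroups.

\begin{purethm}
For any connected orientable surface $S$, a normal subgroup of $\Mod(S,K)$ that
is not pure contains the kernel of $\Mod(S,K)\to\Mod(S)$.
\end{purethm}

Vlamis \cite{Vlamis} has extended purity in another direction, to perfectly
self-similar surfaces. Apart from \cite{CC}, the closest precedent for the
Spectrum Theorem is due to Zaremsky \cite{Zaremsky}, who describes pure normal
subgroups of the countable braided Thompson groups by sequences of subgroups of
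pure braid groups compatible with doubling. For $N=\PMod(S,K)$ and $S$ closed,
our density statement is a case of a theorem of Patel and Vlamis \cite{PV}.
Horbez, Qing and Rafi \cite{HQR} construct uncountably many normal subgroups
whenever there is a nondisplaceable subsurface of finite type. Their result does
not concern spectra, and does not apply to the sphere minus a Cantor set.

\section{The Spectrum Theorem}

In this section $S$ is any connected oriented surface without boundary.
Homeomorphisms preserve orientation, disks are closed, and sets of marked points
are nonempty. We abbreviate $\Gamma=\Mod(S,K)$ and $P=\PMod(S,K)$, and write $g_Q$
for the image of a pure class $g$ in $\PMod(S,Q)$. Mapping class groups of disks
are taken rel.\ boundary, and $T_D$ is the Dehn twist about $\partial D$. A disk
is \emph{dividing} if $K$ misses its boundary and meets both sides.

We use the Alexander trick and three other standard facts.
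\begin{itemize}
\item[(T)] In a connected surface, a homeomorphism between two Cantor sets, or
between two finite disjoint unions of disks, is realized by a compactly supported
ambient isotopy (see \cite{Moise}). In particular, any two dividing disks differ
by a homeomorphism of $(S,K)$.
\item[(C)] Let $D_Q$ be a union of disjoint disks, one around each point of a
finite set $Q$, and let $\PMod(S,D_Q)$ be the mapping class group rel.\ $D_Q$.
Then $\PMod(S,D_Q)\to\PMod(S,Q)$ is onto, and its kernel is generated by the
twists about these disks \cite[Prop.~3.19]{FM}.
\item[(A)] An element of $\Gamma$ that fixes every simple closed curve of $S-K$
up to isotopy is trivial \cite{HMV}. If $S$ is replaced by a disk, such an
element is therefore a power of the boundary twist.
\end{itemize}

We regard a family $\cN=\{N_n\}$ as a choice of subgroup $N_Q\subset\PMod(S,Q)$
for every finite $Q\subset S$, with $hN_Qh^{-1}=N_{hQ}$ for all homeomorphisms
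$h$. It defines a pure normal subgroup
\[
M(\cN)=\{g\in P : g_Q\in N_Q\text{ for all finite }Q\subset K\}.
\]

\begin{defn}[Doubling]
Let $\alpha\in\PMod(S,Q)$ and $q\in Q$. Choose a disk $D$ around $q$ that misses
$Q-q$, and a second point $q'\in\inte D$. A \emph{doubling} of $\alpha$ at $q$ is
the class in $\PMod(S,Q\cup q')$ of a representative of $\alpha$ that is the
identity on $D$. A family is \emph{closed under doubling} if every
$\alpha\in N_Q$ has, at every $q\in Q$, a doubling in $N_{Q\cup q'}$.
\end{defn}

By (C), the doublings form a coset of $\langle T_D\rangle$. Two choices of
$(D,q')$ differ by an isotopy rel.\ $Q$, so the condition does not depend on
this choice.

\begin{defn}[Uniformly inert]
If $\hat\alpha\in\PMod(S,D_Q)$ and $Y\subset\inte D_Q$ is finite, call
$\hat\alpha_Y$ an \emph{insertion} of size $|Y|$. As in \cite{CC}, the group $N_n$
is \emph{inert} if each of its elements has a lift $\hat\alpha$ whose insertions
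of size $n$ all lie in $N_n$. A family is \emph{uniformly inert} if each element
of each $N_n$ has a lift whose insertions of all sizes lie in the family.
\end{defn}

\begin{defn}[Covers]\label{def:cover}
A \emph{cover} $\cD$ is a finite set of disjoint disks, each meeting $K$, whose
interiors cover $K$. A \emph{transversal} is a subset of $K$ with one point in
each disk. Let $U_\cD\subset\Gamma$ consist of the classes supported in the union
of these disks, and let $F_\cD$ consist of the classes with a representative that
is the identity on that union. Elements of the normal subgroup
$F=\bigcup_\cD F_\cD$ are called \emph{flat}. We give $\Gamma$ the group topology
in which the $U_\cD$ are a neighborhood basis of the identity.
\end{defn}

This topology is Hausdorff by (A). It is the compact-open topology if $S$ has
finite type, and is finer otherwise. The groups $U_\cD$ and $F_\cD$ commute, and
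both contain $T_D$ for $D\in\cD$. If no disk of $\cD$ contains two points of
$Q$, then $u_Q=1$ for all $u\in U_\cD\cap P$. So $g\mapsto g_Q$ is locally constant
on the closed subgroup $P$. Consequently $M(\cN)$ is closed, and passing to the
closure preserves spectra.

\begin{defn}[Inflation]
A \emph{compression} is a homeomorphism $h$ of $S$ such that $hK$ is a proper
clopen subset of $K$. It induces an endomorphism $h^*g=h^{-1}gh$ of $P$. The
\emph{inflation} of a pure normal subgroup $N$ is $N^+=h^*N$.
\end{defn}

If $h'$ is another compression, then by (T) we can isotope $h'h^{-1}$ rel.\ $hK$
to a homeomorphism $k$ taking $K-hK$ to $K-h'K$. Then $kK=K$ and
$h'^*g=h^*(k^{-1}gk)$. Thus $N^+$ does not depend on $h$. Taking $h'=hl$ with
$lK=K$ shows that $N^+$ is normal. It has the same spectrum as $N$, since
$(h^*g)_Q=h^{-1}g_{hQ}h$.

\begin{thm}[Spectrum Theorem]\label{thm:spectrum}
For a family $\cN$ the following are equivalent:
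\begin{enumerate}
\item $\cN$ is the spectrum of a pure normal subgroup of $\Gamma$;
\item $\cN$ is closed under deletion and doubling;
\item $\cN$ is algebraically inert, and each of its terms is inert;
\item $\cN$ is uniformly inert.
\end{enumerate}
In this case $M(\cN)$ is the largest normal subgroup with spectrum $\cN$, and its
flat elements are dense in it. Every normal subgroup $N$ with spectrum $\cN$
satisfies
\[
N\subset N^+\qquad\text{and}\qquad\overline{N^+}=M(\cN).
\]
\end{thm}

\subsection{Applications}\label{sec:app}

The first corollary is immediate, and the second is the case $N=1$.

\begin{corr}
Two pure normal subgroups have the same spectrum if and only if their inflations
have the same closure. Taking spectra is a bijection from the closed pure normal
subgroups with $N^+=N$ to the families closed under deletion and doubling.
\end{corr}

\begin{corr}\label{cor:separate}
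If $g\in P$ and $g_Q=1$ for every finite $Q\subset K$, then $g=1$.
\end{corr}

Next we show that the second half of condition (3) is not redundant. To treat
all surfaces together we use a familiar passage to the universal cover
$p:\tilde S\to S$. Identify $\tilde S$ with $S^2$ or with $S^2$ minus a point. Let
$Y\subset S$ be finite, let $\tilde Y$ consist of one lift of each point, and let
$\Pi_Y\subset\PMod(S,Y)$ be generated by the classes supported in disks. A
representative of an element of $\Pi_Y$ has a unique lift fixing $p^{-1}Y$
pointwise, and isotopies rel.\ $Y$ lift. This defines a homomorphism
\[
\lambda:\Pi_Y\to\PMod(S^2,\tilde Y).
\]
If $g$ is supported in a disk $D$, then $\lambda(g)$ is the product of the copies
of $g$ in those components of $p^{-1}D$ that meet $\tilde Y$. The remaining
copies are removed by the Alexander trick.

\begin{thm}\label{thm:alg}
Let $H_Q\subset\PMod(S,Q)$ be generated by the classes $T_D^3$, where $D$ encloses
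exactly two points of $Q$. The family $\{H_n\}$ is algebraically inert. For
$n\ge6$ the group $H_n$ is not inert, so it is not a term of any spectrum.
\end{thm}

\begin{proof}
Forgetting a point takes each generator to a generator or to $1$. Each generator
lifts to a generator, since the extra point can be placed outside $D$. So the
family is algebraically inert.

Suppose that $H_n$ is inert, with $n\ge6$. Let $D_1,\dots,D_n$ be small disks
around the marked points, and let $D$ contain $D_1,D_2$ and miss the rest. Every
lift of $T_D^3$ has the form $T_D^3\prod_i T_{D_i}^{a_i}$. Insert two points in
$D_1$, none in $D_n$, and one in each other disk. Then forget all but three of the
points outside $D$. We obtain
\[
\beta=T_D^3\,T_{D_1}^{a_1}\in H_Y,\qquad |Y|=6,
\]
where $D$ encloses three points of $Y$ and $D_1$ encloses two of those. Apply
$\lambda$, lifting these three points to the same component of $p^{-1}D$. This
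preserves the form of $\beta$ and takes generators to generators or to $1$. So we
may assume that $S=S^2$.

The double cover branched over $Y$ has genus two, and the action on its homology
gives a homomorphism $\PMod(S^2,Y)\to\mathrm{Sp}(4,\mathbb F_3)/\{\pm I\}$. A twist
around two points lifts to the square of a Dehn twist. Its matrix is unipotent
and has trivial cube, so $H_Y$ maps trivially. The twist $T_D$ has a lift acting
by $-1$ on the homology of the one-holed torus over $D$, and by $+1$ on that of
the complementary torus. This commutes with the unipotent matrix of $T_{D_1}$.
Hence the matrix of $\beta$ has both $1$ and $-1$ as eigenvalues and is not
$\pm I$, a contradiction.
\end{proof}

\subsection{Inflation and closure}

A pure class need not preserve any cover. The following factorization serves as
a substitute. By a \emph{refinement} of $\cD$ we mean a cover whose disks lie in
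the interiors of the disks of $\cD$.

\begin{lemma}\label{lem:factor}
Let $g\in P$ and let $\cD$ be a cover. For every sufficiently fine refinement
$\cE$ of $\cD$ we have $g=fu$ with $f\in F_\cE$ and $u\in U_\cD\cap P$.
\end{lemma}

\begin{proof}
Represent $g$ by a homeomorphism. It fixes $K$ pointwise, so if $\cE$ is fine
enough then $E$ and $g^{-1}E$ lie in the interior of the same disk of $\cD$ for
every $E\in\cE$. By (T) there is a homeomorphism $v$, supported in $\cD$, that
agrees with $g^{-1}$ on $\cE$. Take $f=gv$ and $u=v^{-1}$.
\end{proof}

\begin{prop}\label{prop:contain}
Every pure normal subgroup $N$ is contained in $N^+$.
\end{prop}

\begin{proof}
Let $g\in N$, and apply Lemma~\ref{lem:factor} to a cover $\{D_1,D_2\}$. Then
$g=fu_1u_2$ with $f\in F_\cE$ and $u_i$ supported in $D_i$. Choose a compression
$h_i$ supported in a disk of $\cE$ inside $D_i$. It commutes with $f$ and with
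$u_{3-i}$, and $u_i'=h_i^*u_i$ is supported in $D_i$. Hence $N^+$ contains
\[
h_1^*g=fu_1'u_2,\qquad h_2^*g=fu_1u_2',\qquad (h_1h_2)^*g=fu_1'u_2'.
\]
Since $D_1$ and $D_2$ are disjoint,
$(fu_1'u_2)(fu_1'u_2')^{-1}(fu_1u_2')=fu_1u_2=g$.
\end{proof}

After a compression, the two covers in Lemma~\ref{lem:factor} can be taken equal.

\begin{lemma}\label{lem:compress}
Let $g\in P$, and let $\cE$ be a cover with transversal $X$. There is a compression
$h$ such that $h^*g=fu$ with $f\in F_\cE$, $u\in U_\cE\cap P$ and $f_X=g_X$.
\end{lemma}

\begin{proof}
Write $g=f'u'$ with $f'\in F_{\cE'}$ and $u'\in U_\cE\cap P$, where $\cE'$ refines
$\cE$ and has more disks. Let $V$ be the union of the disks of $\cE'$ that meet
$X$. The complement of $V$ in each disk of $\cE$ is an annulus, so $f'$ is isotopic
rel.\ $V$ to a homeomorphism $f$ that is the identity on $\cE$. In particular
$f_X=f'_X=g_X$. By (T) there is a compression $h$ supported in $\cE$ with
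$hK=K\cap V$. Then $h^*f'=h^*f=f$, and $u=h^*u'$ is supported in $\cE$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $g=fu$ be as in Lemma~\ref{lem:factor}, and let $X$ be a transversal of $\cE$.
If $f'\in F_\cE$ and $f'_X=g_X$, then $f'\in gU_\cD$.
\end{lemma}

\begin{proof}
Apply (C) in each disk of $\cD$ to find $w\in F_\cE\cap U_\cD$ with $w_X=u_X$. The
elements $f'$ and $fw$ of $F_\cE$ agree on $X$. By (C) they differ by twists about
the disks of $\cE$, and these lie in $U_\cD$. So $f'\in fU_\cD=gU_\cD$.
\end{proof}

\begin{prop}\label{prop:closure}
If $N$ has spectrum $\cN$, then $\overline{N^+}=M(\cN)$.
\end{prop}

\begin{proof}
The group $M(\cN)$ is closed and contains $N^+$. Conversely, let $g\in M(\cN)$ and
let $\cD$ be a cover. Choose $\cE$ and $X$ as in Lemma~\ref{lem:approx}, and choose
$g'\in N$ with $g'_X=g_X$. Lemma~\ref{lem:compress} gives an element
$h^*g'=f'u'$ of $N^+$ with $f'\in F_\cE$, $u'\in U_\cE$ and $f'_X=g_X$. By
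Lemma~\ref{lem:approx} it lies in $gU_\cD$.
\end{proof}

\subsection{Proof of the Spectrum Theorem}

It remains to realize families and to produce flat elements. The realization is
an infinite product of nested twists.

\begin{prop}\label{prop:realize}
If $\cN$ is closed under deletion and doubling, then $M(\cN)$ has spectrum $\cN$.
\end{prop}

\begin{proof}
Let $Q\subset K$ and $\alpha\in N_Q$. We need $g\in M(\cN)$ with $g_Q=\alpha$.
Choose covers $\cD_0,\cD_1,\dots$ with mesh tending to zero and transversals
$Q=Q_0\subset Q_1\subset\cdots$, where $\cD_{k+1}$ is obtained by replacing one disk
$D_k\in\cD_k$ by two disks in its interior. Let $g_0\in F_{\cD_0}$ restrict to
$\alpha$.

Suppose that $g_k\in F_{\cD_k}$ and $(g_k)_{Q_k}\in N_{Q_k}$. The doublings of this
class in $D_k$ are the restrictions of $g_kT_{D_k}^m$ to $Q_{k+1}$, for $m\in\Z$.
So we can choose $g_{k+1}=g_kT_{D_k}^{m_k}\in F_{\cD_{k+1}}$ whose restriction lies
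in $N_{Q_{k+1}}$. Support $T_{D_k}$ in a collar of $\partial D_k$ in $D_k$ that
misses $\cD_{k+1}$. These collars are disjoint and their diameters tend to zero,
so
\[
g=g_0\prod_{k\ge0}T_{D_k}^{m_k}
\]
is a homeomorphism fixing $K$ pointwise. We have $g\in g_kU_{\cD_k}$ for all $k$.
In particular $g_Q=\alpha$.

Any finite $Y\subset K$ lies in a transversal $Y'$ of $\cD_k$ for large $k$. Some
homeomorphism supported in $\cD_k$ takes $Q_k$ to $Y'$, and it commutes with
$g_k$. Hence $g_{Y'}=(g_k)_{Y'}\in N_{Y'}$, and $g_Y\in N_Y$ by deletion.
\end{proof}

Calegari and Chen use conjugation to remove the twisting near a marked point on
a finite set of prescribed size \cite[\S3.2]{CC}. The next lemma follows the same
idea, and removes the twisting on a whole clopen set.

\begin{lemma}\label{lem:untwist}
Let $M=M(\cN)$, let $E$ be a dividing disk, and let $u\in\PMod(E,K\cap E)$. Suppose
that $[u,k]\in M$ for every $k\in\Mod(E,K\cap E)$. Then $uT_E^m\in M$ for some $m$.
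\end{lemma}

\begin{proof}
Let $L$ be the preimage of $M$ in $\PMod(E,K\cap E)$. For finite $Y\subset K\cap E$
we take restrictions in the pure braid group $\PMod(E,Y)$. When $|Y|=2$ this group
is generated by $T_E$. Since $T_E$ is central, we may multiply $u$ by a power of it
and assume that $u_Y=1$ for some pair $Y$.

We claim that $u_Y\in L_Y$ for all $Y$. The coset $uL$ is invariant under
conjugation by $\Mod(E,K\cap E)$, so it is enough to check one set of each size.
Sizes one and two are done. Suppose that $|Y|\ge2$ and that some $w\in uL$ has
$w_Y=1$.

Lemma~\ref{lem:factor} holds in the disk $E$, with the same proof. Apply it to $w$
and a cover of $K\cap E$ with transversal $Y$. Let $D$ be the disk of the refinement
containing some $y\in Y$, choose another point $y'\in K\cap D$, and put
$Y'=Y\cup y'$. On $Y'$ the first factor of $w$ is a doubling of the identity, and
the second is a power of $T_D$. Thus $w_{Y'}=T_D^j$ for some $j$.

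Restricting further gives $w_{\{y,y'\}}=T_E^j$. By the case of pairs there is
$l\in L$ with $l_{\{y,y'\}}=T_E^j$. Both $E$ and $D$ are dividing, so some
homeomorphism of $(S,K)$ takes $E$ to $D$ and fixes $y$ and $y'$. It conjugates $l$
to a class $l'$ supported in $D$. Since $M$ is normal, $l'\in L$. Moreover
$l'_{Y'}=T_D^j=w_{Y'}$. Hence $u_{Y'}\in L_{Y'}$, which proves the claim.

For finite $Q\subset K$, the image of $u$ in $\PMod(S,Q)$ is determined by the braid
$u_{Q\cap E}$, and is trivial if $Q$ misses $E$. By the claim it is the image of an
element of $M$, so it lies in $N_Q$. Therefore $u\in M$.
\end{proof}

\begin{prop}\label{prop:flat}
Let $\cN$ be a spectrum, and let $\cE$ be a cover with at least two disks and
transversal $X$. Then $M(\cN)\cap F_\cE\to N_X$ is onto.
\end{prop}

\begin{proof}
Let $\alpha\in N_X$. Inflation preserves spectra, so Lemma~\ref{lem:compress} gives
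an element $g=f\prod_{E\in\cE}u_E$ of $M(\cN)$, with $f\in F_\cE$, $f_X=\alpha$ and
$u_E$ supported in $E$. For $k$ supported in $E$ we have $[u_E,k]=[g,k]\in M(\cN)$.
By Lemma~\ref{lem:untwist}, each $u_E$ equals a power of $T_E$ modulo $M(\cN)$.
Replacing each $u_E$ by this power gives the required element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
The implication (2)$\Rightarrow$(1) is Proposition~\ref{prop:realize}.

(1)$\Rightarrow$(4). Let $\alpha\in N_Q$ with $|Q|\ge2$. After a homeomorphism,
$D_Q$ is a cover with transversal $Q$. Proposition~\ref{prop:flat} gives a
homeomorphism $f$ that is the identity on $D_Q$, represents $\alpha$, and defines an
element of $M(\cN)$. Any finite $Y\subset\inte D_Q$ can be moved into $K$ by a
homeomorphism supported in $D_Q$. This commutes with $f$, so $f_Y\in N_Y$. If
$|Q|=1$, lift $\alpha$ to $N_2$, apply this argument, and forget the second disk.

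(4)$\Rightarrow$(3). Use insertions with $|Y|=|Q|$, with $Y\subset Q$, and with
$Y\supset Q$.

(3)$\Rightarrow$(2). Given $\alpha\in N_Q$ and $q\in Q$, lift $\alpha$ to the inert
group $N_{Q\cup z}$. Insert two points in the disk around $q$, none in the disk
around $z$, and one in each other disk. This gives a doubling of $\alpha$ in the
family.

The group $M(\cN)$ contains every normal subgroup with spectrum $\cN$ by
definition, and it has that spectrum by Proposition~\ref{prop:realize}. Its flat
elements are dense by Proposition~\ref{prop:flat} and Lemma~\ref{lem:approx}. The
remaining assertions are Propositions~\ref{prop:contain} and~\ref{prop:closure}.
\end{proof}

\section{The Multiplicity Theorem}

We now count the normal subgroups with a given spectrum.

\begin{thm}[Multiplicity Theorem]\label{thm:mult}
Let $S$ have finite type.
\begin{enumerate}
\item A local spectrum is shared by exactly $2^{\cc}$ normal subgroups.
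\item Any other spectrum is shared by at most $\cc$ normal subgroups, all
countable and discrete.
\item If $S$ is the sphere, every nontrivial spectrum is local.
\item If $S$ has a puncture, some spectrum is shared by exactly $\cc$ normal
subgroups, all closed.
\end{enumerate}
\end{thm}

\subsection{Local spectra}

In this subsection $S$ need not have finite type. Commutators with Dehn twists
are a standard source of compactly supported elements of a normal subgroup;
compare \cite{McLeay}.

\begin{lemma}\label{lem:local}
For a spectrum $\cN$, with $M=M(\cN)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\cN$ is local;
\item[(b)] $M$ is not discrete;
\item[(c)] $M$ contains a nontrivial class supported in a compact subset of $E-K$,
for some dividing disk $E$.
\end{itemize}
\end{lemma}

\begin{proof}
A class as in (c) has conjugates in every $U_\cD$, which gives (b). By
Corollary~\ref{cor:separate} it is nontrivial on some finite set. Adding two points
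outside $E$ to this set gives (a).

Each of (a) and (b) implies that $M\cap U_\cD\ne1$ for some cover $\cD$ with at
least three disks. For (b) this is clear. For (a), let $1\ne\alpha\in N_Q$ be
supported in a disk $D$ missing two points of $Q$. We may assume that $Q$ is a
transversal of a cover $\cE$ whose disks miss $\partial D$. Take $f\in M\cap F_\cE$
with $f_Q=\alpha$. By (C), $f$ is the product of a class supported in $D$ and twists
about the disks of $\cE$. So let $\cD$ consist of $D$ and the disks of $\cE$ outside
$D$.

Now let $u=u_1\cdots u_n\in M\cap U_\cD$, with $u_i$ supported in $D_i\in\cD$,
$u_1\ne1$ and $n\ge3$. Choose a disk $E$ containing $D_1\cup D_2$ in its interior and
missing the other disks. It is dividing. Suppose that $u_1u_2=T_E^j$ in
$\PMod(E,K\cap E)$. Restricting to one point in each of $D_1,D_2$ gives $j=0$, and
then restricting to $K\cap D_1$ gives $u_1=1$, which is false. So by (A), $u$ moves
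an essential curve $c\subset E-K$. Then $[u,T_c]=T_{uc}T_c^{-1}$ is as in (c).
\end{proof}

We shall distinguish infinite products using an elementary estimate.

\begin{lemma}\label{lem:factorial}
If a finite sum $\sum_{m\ge1}c_m\,m!$ vanishes, where the $c_m$ are integers with
$|c_m|\le C$, then $c_m=0$ for all $m>2C$.
\end{lemma}

\begin{proof}
If $k$ is the largest index with $c_k\ne0$, then
$k!\le C\sum_{m<k}m!\le2C\,(k-1)!$.
\end{proof}

\begin{prop}\label{prop:many}
If $\cN$ is a local spectrum and $M=M(\cN)$, there are $2^{\cc}$ normal subgroups of
$\Gamma$ between $M\cap F$ and $M$.
\end{prop}

\begin{proof}
Fix a homeomorphism $v$ and a disk $E$ as in Lemma~\ref{lem:local}(c). We first
find an abelian group that detects $v$. Given $r$, put $G=\PMod(S^2,r)$. Let
$\mathcal V\subset G$ consist of the classes $\iota v\iota^{-1}$, extended by the
identity, where $\iota:E\to S^2$ is any orientation-preserving embedding under which
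the preimage of the marked set lies in $K$.

By Corollary~\ref{cor:separate}, $v$ is a nontrivial braid on some finite subset of
$K\cap E$. It remains nontrivial when $E$ is capped by a disk with two marked points
\cite[Thm.~3.18]{FM}. So we can fix $r$ with $\mathcal V\ne\{1\}$. The map $v$ is the
identity on a cover of $K\cap E$, and the conjugacy class of $\iota v\iota^{-1}$ in
$\Mod(S^2,r)$ depends only on the number of marked points in each disk of that
cover. Thus $\mathcal V$ is a finite union of conjugacy classes of $G$.

The lower central series of a pure braid group has trivial intersection and
finitely generated free abelian quotients \cite{FR}. The same holds for $G$, which
is a direct factor of the pure braid group on $r-1$ strands. Let $d$ be maximal with
$\mathcal V\subset\gamma_dG$, and put $\Lambda=\gamma_dG/\gamma_{d+1}G$. The image of
$\mathcal V$ in $\Lambda$ is a finite set $\overline{\mathcal V}$ containing some
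$a\ne0$. Let $Z\subset K\cap E$ be the preimage of the marked set under an embedding
that gives $a$.

Choose disjoint dividing disks $B_1,B_2,\dots$ converging to a point of $K$, and
dividing disks $E_m\subset\inte B_m$ with $K\cap(B_m-E_m)\ne\emptyset$. Carry
$(E,Z,v)$ to $(E_m,Z_m,v_m)$ by a homeomorphism of $(S,K)$. For a set $A$ of positive
integers put
\[
g_A=\prod_{m\in A}v_m^{\,m!}.
\]
This lies in $M$, since $M$ is closed. Let $\mathcal A$ be a collection of $\cc$
infinite sets of positive integers with finite pairwise intersections. For
$\mathcal B\subset\mathcal A$, let $N_{\mathcal B}$ be normally generated by $M\cap F$
and the $g_A$ with $A\in\mathcal B$. It suffices to show that
$g_A\notin N_{\mathcal B}$ for $A\in\mathcal A-\mathcal B$. Suppose instead that
\begin{equation}\label{eq:relation}
g_A=f\prod_{i=1}^s h_i\,g_{A_i}^{\pm1}\,h_i^{-1},
\qquad f\in F,\quad h_i\in\Gamma,\quad A_i\in\mathcal B.
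\end{equation}

Take $k\in A-\bigcup_iA_i$ so large that $f$ is the identity on $B_k$. Enlarge $Z_k$ to
a set $Y$ of $r$ points by adding points of $K\cap(B_k-E_k)$. On $Y$, each infinite
product in \eqref{eq:relation} reduces to the finitely many factors whose disks meet
$Y$. So all terms of \eqref{eq:relation}, including $f$, restrict to elements of
$\Pi_Y$. Apply the homomorphism $\lambda$ of \S\ref{sec:app}, with $\tilde Y$ in a
single lift of $B_k$.

The lift of $f$ is the identity on this disk, so $\lambda(f_Y)=1$. Under a suitable
identification of $\PMod(S^2,\tilde Y)$ with $G$, the left side lies in $\gamma_dG$
and has image $k!\,a$ in $\Lambda$. For fixed $i$ the lifts of the disks $h_iE_m$ are
disjoint, so at most $r$ of them meet $\tilde Y$. Each such lift with $m\in A_i$
contributes $b^{\pm m!}$ for some $b\in\mathcal V$. Therefore
\[
k!\,a=\sum_j\pm\,m_j!\,b_j\quad\text{in }\Lambda,
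\]
with at most $rs$ terms, $b_j\in\overline{\mathcal V}$ and $m_j\ne k$. Project to a
coordinate of $\Lambda$ in which $a$ is nonzero. The coefficients are bounded
independently of $k$, and $k$ can be arbitrarily large. This contradicts
Lemma~\ref{lem:factorial}.
\end{proof}

\subsection{Closed subgroups with the same spectrum}

For part (4) we construct a group of point-pushing maps with many
conjugation-invariant characters. The use of a large central quotient of a second
derived subgroup is in the spirit of P.~Hall's center-by-metabelian groups
\cite{Hall}.

\begin{prop}\label{prop:closed}
If $S$ has finite type and at least one puncture, there is a spectrum $\cN$, shared
by at least $\cc$ normal subgroups, such that $M(\cN)$ is countable.
\end{prop}

\begin{proof}
Write $S=\bar S-\{z_1,\dots,z_n\}$ with $\bar S$ closed. Put $\Sigma=\bar S-K$,
$\pi=\pi_1(\Sigma,z_1)$ and $H=H_1(\Sigma)$. A locally constant function
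$\varphi:K\to\Z$ defines a class $[\varphi]=\sum_D\varphi(D)[\partial D]\in H$, the sum
being over a fine cover. By the exact sequence of $(\bar S,\Sigma)$, this class
determines $\varphi$ up to a constant. Let $\Omega_k\subset H$ consist of the classes
of functions taking exactly $k$ values. The sets $\Omega_k$ are disjoint, closed
under inversion, and invariant under homeomorphisms of $(\bar S,K)$.

The universal abelian cover of $\Sigma$ has deck group $H$ and first homology
$\pi'/\pi''$, where primes denote derived subgroups. Using intersection numbers in
this cover, define
\[
\omega_k(a,b)=\sum_{t\in\Omega_k}a\cdot tb,\qquad a,b\in\pi'/\pi''.
\]
Only finitely many $t\in H$ have $a\cdot tb\ne0$. The form $\omega_k$ is
skew-symmetric, and it is invariant under deck transformations and lifts of
homeomorphisms of $(\bar S,K)$. Since $\pi'$ is free,
$\pi''/[\pi'',\pi']\cong\bigwedge^2(\pi'/\pi'')$. So there is a homomorphism
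\[
\theta:\pi''\to\bigoplus_k\Z,\qquad\theta([a,b])=\bigl(\omega_k(a,b)\bigr)_k.
\]
Its value depends only on the free homotopy class of a loop, and is invariant under
homeomorphisms of $(\bar S,K)$.

We show that $\theta$ has infinite rank. Let $B\subset\bar S$ be a dividing disk
enclosing $z_1$ and missing the other $z_i$. Inside $B$ choose disjoint dividing disks
$A_1,\dots,A_4$ that do not cover $K\cap B$, and put $t_i=[\partial A_i]$. Join $A_1$
to $A_2$, and $A_3$ to $A_4$, by arcs in $B-K$ that cross once and have interiors
disjoint from the $A_i$. Let $a$ be the commutator of $\partial A_1$ and
$\partial A_2$, joined along the first arc, and define $b$ likewise from the second
arc. Connect both loops to $z_1$ in $B-K$.

A lift of $a$ traverses four lifts of the first arc, with coefficients
$\pm(1-t_1)(1-t_2)$ in the group ring $\Z[H]$, and similarly for $b$. Intersections
occur only over the crossing point. Since $1-t_i^{-1}=-t_i^{-1}(1-t_i)$, we get
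\begin{equation}\label{eq:intersection}
\sum_{t\in H}(a\cdot tb)\,t=\pm\,t_0\prod_{i=1}^4(1-t_i)
\end{equation}
for some $t_0$ in the image of $H_1(B-K)$. By conjugating $b$ in $\pi_1(B-K)$ we can
arrange $t_0=[\varphi]$ for any $\varphi$ that vanishes outside $B$.

Given $k\ge5$, choose such a $\varphi$ with values $0,2,\dots,2(k-1)$, equal to $2i$
on $K\cap A_i$, and taking all $k$ values outside $\bigcup A_i$ as well. For
$J\subset\{1,2,3,4\}$ the function $\varphi+\sum_{i\in J}1_{A_i}$ takes $k+|J|$ values.
Put $c_k=[a,b]$. By \eqref{eq:intersection}, the first nonzero coordinate of
$\theta(c_k)$ is the $k$th. So the vectors $\theta(c_k)$ are linearly independent.

Let $W\subset P$ be the group of classes that fix each $z_i$ and become trivial in
$\Mod(\bar S,K)$. By the Birman exact sequence, $W$ is the pure braid group of
$\Sigma$ on $n$ strands (for infinite type see the appendix of \cite{Domat}). In
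particular $W$ is countable. Let $\beta_k\in W$ push $z_1$ along $c_k$ inside $B$, and
let $R\subset W$ be the normal closure of the $\beta_k$ in $\Gamma$. Each strand of an
element of $R$ is a loop in the second derived subgroup of $\pi_1(\Sigma)$. Summing
$\theta$ over the strands gives a homomorphism $\Theta$ on $R$ that is invariant
under conjugation by $\Gamma$. Its image is free abelian on the $\theta(c_k)$. Hence
there are $\cc$ subgroups between $\ker\Theta$ and $R$, all normal in $\Gamma$.

These subgroups all have the spectrum $\cN$ of $R$. Indeed, let $Q\subset K$ be
finite, and choose a homeomorphism $h$ of $(S,K)$ with $hB\cap Q=\emptyset$. Then
$(h\beta_kh^{-1})_Q=1$ for every $k$, since $hc_k$ is null-homotopic in $hB$. Any
element of $R$ can be moved into $\ker\Theta$ by multiplying it by powers of these
conjugates, and this does not change its restriction to $Q$.

Finally, an element of $M(\cN)$ fixes each $z_i$ and is trivial in $\PMod(\bar S,Q)$
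for all finite $Q\subset K$. Corollary~\ref{cor:separate}, applied to $\bar S$, gives
$M(\cN)\subset W$.
\end{proof}

\subsection{Proof of the Multiplicity Theorem}

Let $\cN$ be a spectrum and $M=M(\cN)$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
(1) The groups of Proposition~\ref{prop:many} are dense in $M$, so they have
spectrum $\cN$. There are at most $2^\cc$ subgroups, since $|\Gamma|=\cc$.

(2) By Lemma~\ref{lem:local}, $M$ is discrete. It is countable because $\Gamma$ is
second countable, and it contains every normal subgroup with spectrum $\cN$.

(3) If $M\ne1$, it contains a nontrivial element of some $F_\cE$, where $\cE$ has at
least two disks. On the sphere, the complement of the interior of one of these
disks is a dividing disk. So Lemma~\ref{lem:local}(c) holds.

(4) Take the spectrum of Proposition~\ref{prop:closed}. Since $M$ is countable, (1)
shows that this spectrum is not local. Now apply (2), and recall that discrete
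subgroups are closed.
\end{proof}

\subsection{Inflation along a nowhere dense set}

Lemma~\ref{lem:factorial} also shows that Proposition~\ref{prop:contain} does not
extend to arbitrary Cantor subsets.

\begin{exmp}\label{ex:nowhere}
Take a sequence of covers by dividing disks, each refining the previous one, with
mesh tending to zero. List all their disks as $E_1,E_2,\dots$. Let $N$ be the normal
closure of $g=\prod_mT_{E_m}^{\,m!}$, the twists being supported in disjoint collars.
Let $h$ be a homeomorphism of $S$ such that $hK$ is a nowhere dense subset of $K$. We
claim that $g\notin h^*N$.

Otherwise $g=\prod_{i=1}^sh_i^*g^{\pm1}$, with every $h_iK$ nowhere dense in $K$. There
are arbitrarily large $k$ for which $E_k$ misses all the $h_iK$. Choose four points
$Y\subset K$, exactly two of them in $E_k$, and lift those two to the same lift of
$E_k$. Restrict the relation to $Y$, apply $\lambda$, and pass to
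$H_1(\PMod(S^2,4))\cong\Z^2$. Only finitely many twists survive, and the image of each
$T_{E_m}$ or $h_i^*T_{E_m}$ lies in a fixed finite subset of $\Z^2$. The image of
$T_{E_k}$ is nonzero, while every $h_i^*T_{E_k}$ is trivial. For large $k$ this
contradicts Lemma~\ref{lem:factorial}.
\end{exmp}

\section{The Purity Theorem in general}

The following statement is proved in \cite{CC} for surfaces of finite type. We
reduce the general case to that one.

\begin{thm}[Purity Theorem]\label{thm:pure}
For any connected orientable surface $S$, a normal subgroup of $\Mod(S,K)$ that
is not pure contains the kernel of $\Mod(S,K)\to\Mod(S)$.
\end{thm}

\begin{proof}
Let $\Delta\subset\Gamma$ be generated by the classes supported in dividing disks. A
normal subgroup $N$ that is not pure contains $\Delta$. This is Anderson's argument
\cite{Anderson}, also used in \cite{CC}, and we recall it. Choose $g\in N$ and a
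dividing disk $D$ with $gD\cap D=\emptyset$. There are a homeomorphism $t$ of $(S,K)$
supported in $D$ and a dividing disk $D_0\subset D$ such that the disks $t^kD_0$, for
$k\ge0$, are disjoint and converge to a point. For $c$ supported in $D_0$ put
$x=\prod_{k\ge0}t^kct^{-k}$. Then $c=[x,t]=[[x,g],t]\in N$. All dividing disks are
equivalent, so $\Delta\subset N$.

It remains to show that $\Delta$ contains the kernel. For finite type this follows
from \cite{CC}, as $\Delta$ is normal and not pure. Suppose that $S$ has infinite
type, and let $g_t$ be an isotopy of $S$ from the identity to a homeomorphism $g$
preserving $K$. Choose a disk $B$ with $K\subset\inte B$. By isotopy extension
\cite{EK} there is a compactly supported isotopy $k_t$, starting at the identity,
that agrees with $g_t$ on $B$. The isotopy $k_t^{-1}g_t$ fixes $K$, so $g=k_1$ in
$\Gamma$.

Let $R\subset S$ be a compact connected subsurface with $\chi(R)<0$ whose interior
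contains $B$ and the support of $k_t$. By the finite type case, $k_1$ equals in
$\Mod(\inte R,K)$ a product $d$ of homeomorphisms supported in dividing disks. So,
relative to $K\cup\partial R$, the class $d^{-1}k_1$ is a product of powers of the
twists about the components of $\partial R$. Once $K$ is forgotten, both $d$ and $k_1$
are trivial rel.\ $\partial R$. The boundary twists are independent in $\Mod(R)$
because $\chi(R)<0$, so all the exponents vanish. Hence $g=d\in\Delta$.
\end{proof}

\end{document}
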